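\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\e{\varepsilon}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Ran{\mathop{\rm Ran}\nolimits}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title[Incomplete Floquet solutions]{Heat equations with a real periodic potential and incomplete Floquet solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Floquet solutions of the heat equation with a real, smooth, time-periodic potential need not be complete. The potential is that of a uniform field rotating at constant speed. The equation is posed with Neumann conditions on a bounded, simply connected planar domain whose Laplacian has discrete spectrum. On the mirror image of this domain the same equation has non-zero solutions which decay faster than every exponential. The domain is not Lipschitz, and the question for smooth domains is left open.
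\end{abstract}

\maketitle

\section{Introduction}

By Floquet's theorem, the solutions of a periodic system of linear ordinary differential equations are spanned by products of exponentials, polynomials and periodic functions. Whether solutions of this form span a dense set for a time-periodic parabolic equation is a question which goes back at least to the 1970s. The basic case is
\begin{equation}\label{CP}
\begin{cases}
\partial_tu-\Delta u+V(t,x)u=0, & t>0,\ x\in\Omega,\\
u(0,x)=u_0(x), & x\in\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $V$ is real and periodic in $t$, and the Dirichlet or Neumann Laplacian has discrete spectrum. If $V$ does not depend on $t$, completeness follows from the spectral theorem, whatever the shape of $\Omega$. Otherwise the period map is compact but in general not normal. The published results closest to ours are the following.

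\begin{itemize}
\item For equations with a self-adjoint leading part whose eigenvalues grow at least like a power, completeness holds under a smallness condition on the periodic term or a condition on the spectral gaps, see Miloslavskii \cite{Mi} and Kuchment \cite[Chapter 5]{K1}.
\item On a bounded interval there is a full Floquet theory for scalar equations, due to Chow, Lu and Mallet-Paret \cite{CLM}.
\item If multiplication by $V$ is replaced by a general periodic family of bounded operators, solutions may decay faster than every exponential, see \cite{K1, EKZ}. Kostianko and Zelik \cite{KZ} obtained the same behaviour for periodic systems with first order terms.
\item Meshkov \cite{Me} found superexponentially decaying solutions for a bounded potential on a torus. His potential is complex-valued and is not periodic in time.
\end{itemize}

For $n\ge2$ these results do not decide completeness for \eqref{CP}. The lack of a Floquet theory even for the heat equation with a periodic potential is pointed out in \cite{K1,K2}. As far as we know, no counterexample in which the only perturbation is a real scalar potential has been given on any domain. Here we give one for the Neumann problem, with
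\begin{equation}\label{V}
V(t,x)=K(1-x_1\cos 4t+x_2\sin 4t)
\end{equation}
and $K$ a large constant. We do not settle the question for smooth domains or for the Dirichlet condition.

Our domain is a small square with infinitely many thin horns, which wind around the unit circle. Along each horn the wells of \eqref{V} travel towards the square. A very small datum placed far out in a horn can therefore arrive late and cancel a Floquet mode of the rest of the domain. On the other hand, conjugation by an exponential weight shows that the modes created by the horn itself decay strictly faster than the cancelled ones. We repeat this operation infinitely many times.

Several ingredients are borrowed. The reduction of a Neumann horn to a one-dimensional operator is studied by Davies and Simon \cite{DS}, and winding a horn into a bounded region is an idea of Simon \cite{Si}. The effect of exponential weights on the spectrum of an operator with transport on a long interval is well known, see \cite{HN,RT,SS}. Our weight is of Agmon's type \cite{Ag}.

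Section \ref{main} contains the definitions and the theorem. The domains and the weight are introduced in Section \ref{dom}, and Section \ref{tools} provides the tools on uniqueness and on convergence of spectra. We study a horn first through its one-dimensional model, in Section \ref{one}, and then as a planar set, in Section \ref{two}. The proof is completed in Section \ref{proof}.

\section{Main result}\label{main}

Let $T=\pi/2$, the period of \eqref{V}, and $\T=\R/T\Z$. Functions are complex-valued. We use the bilinear pairing $\langle f,g\rangle=\int fg$, and $A^t$ is the transpose of $A$ for this pairing. Norms without a subscript are $L^2$ norms.

Let $\Omega$ be a bounded open set. A solution of \eqref{CP} with the Neumann condition is a function $u\in C([0,\infty);L^2(\Omega))\cap L^2_{loc}([0,\infty);H^1(\Omega))$ such that $u(0)=u_0$ and
$$
\frac{d}{dt}\langle u,\zeta\rangle+\langle\nabla u,\nabla\zeta\rangle+\langle Vu,\zeta\rangle=0,\qquad \zeta\in H^1(\Omega).
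$$
For every $u_0\in L^2(\Omega)$ there is exactly one solution, see \cite[Chapter 3]{LM}. The period map is $M_\Omega u_0=u(T)$. If the embedding $H^1(\Omega)\subset L^2(\Omega)$ is compact, the Neumann Laplacian has discrete spectrum, and $M_\Omega$ is compact by Duhamel's formula.

\begin{Def}\leavevmode
\begin{itemize}
\item[(i)] A \emph{Floquet solution} is a solution of the form $e^{-\mu t}\sum_{j=0}^m t^jv_j(t,x)$, where $\mu\in\C$ and the $v_j$ are $T$-periodic in $t$. Equivalently, its initial value is a root vector of $M_\Omega$ for the eigenvalue $e^{-\mu T}$.
\item[(ii)] The Floquet solutions are \emph{complete} if their initial values span a dense subspace of $L^2(\Omega)$.
\item[(iii)] A solution \emph{decays superexponentially} if $e^{\Lambda t}\|u(t)\|\to0$ as $t\to\infty$, for every $\Lambda\in\R$.
\end{itemize}
\end{Def}

We denote by $\Omega^*$ the image of $\Omega$ under the reflection $x_2\mapsto-x_2$.

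\begin{Th}\label{mainth}
There is $K_0>0$ with the following property. Let $n\geq2$ and $K\ge K_0$, and let $V$ be given by \eqref{V}. Then there is a bounded, simply connected domain $\Omega\subset\R^n$, with $H^1(\Omega)$ compactly embedded in $L^2(\Omega)$, such that for \eqref{CP} with the Neumann condition:
\begin{itemize}
\item[(i)] on $\Omega$, the superexponentially decaying solutions form a space of infinite dimension;
\item[(ii)] on $\Omega^*$, the Floquet solutions are not complete, and the closed span of their initial values has infinite codimension.
\end{itemize}
\end{Th}

\begin{Rem}
The constant term in \eqref{V} only multiplies solutions by $e^{-Kt}$. By parabolic scaling and reflection, the theorem therefore applies to every potential $E(x_1\cos\omega t+x_2\sin\omega t)$ with $\omega\ne0$ and $|E||\omega|^{-3/2}$ large enough. Since $V$ is real, (i) also gives real decaying solutions.
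\end{Rem}

\begin{Rem}
The domain is an increasing union of Lipschitz domains, but it is not Lipschitz. The proof gives no bound on the lengths of the horns, and hence no rate of growth for the Neumann eigenvalues. It does not apply in a class of domains where Weyl's law is imposed.
\end{Rem}

It suffices to treat $n=2$: for $n>2$ one takes the product with a cube and uses solutions which do not depend on the new variables. The central step is Proposition \ref{step}. It increases the decay rate of a given solution by at least $1$, at the price of finitely many new horns and of an arbitrarily small change of the initial value.

\section{Construction of the domains}\label{dom}

We identify $\R^2$ with $\C$. The constant $K$ is fixed, and is larger than finitely many absolute constants which appear below. We put
$$
W(\xi)=K(1-\cos \xi),\qquad z_0=\sqrt{2K},
$$
so that $V(t,e^{is})=W(s+4t)$.

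\subsection{Spirals and horns}
For small $\delta>0$ let $Q=(1+\delta,1+2\delta)\times(-\delta,0)$, and consider the map
$$
(\theta,p)\longmapsto\Big(1+\frac{p}{\cosh\theta}\Big)e^{i\theta},\qquad \theta\ge0,\quad \delta<p<2\delta .
$$
It is injective, because $\cosh(\theta+2\pi)>2\cosh\theta$, and its image meets $\overline Q$ only for $\theta=0$. For fixed $p$ it describes a spiral, which we parametrise by arc length as $\gamma_p(s)$, $s\ge0$. The spiral leaves the top side of $Q$ orthogonally at the point $1+p$. Its curvature $\varkappa$ and the derivative $\varkappa'$ are bounded. Since $ds/d\theta=1+O(\delta e^{-\theta})$, we have $|\gamma_p(s)-e^{is}|\le C\delta$. We fix $\delta$ so small that
\begin{equation}\label{close}
|V(t,\gamma_p(s))-W(s+4t)|\le 1/2\qquad\text{for all } t,\ s,\ p.
\end{equation}

Given $a\ge2$, $\e>0$ and $1\le\ell\le\infty$, let $w(s)=\e e^{-2as}$. The \emph{horn} with these parameters is
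$$
H=H(p,a,\e,\ell)=\{\gamma_p(s)+i\,y\,w(s)\gamma_p'(s):\ 0\le s<\ell,\ |y|<1/2\}.
$$
Its \emph{mouth} $\Gamma=\{s=0\}$ is a segment of length $\e$ in the top side of $Q$.

A displacement of size $w(s)$ from $\gamma_p(s)$ changes $\theta$ and $(|x|-1)\cosh\theta$ by $O(\e)$. Hence, for small $\e$, the horn is covered by the spirals whose parameters lie in an interval $I_H=[p-C\e,p+C\e]\subset(\delta,2\delta)$. Two pairs $(s,y)$ giving the same point have the same $\theta$, so their values of $s$ differ by $O(\e)$. As the curvature is bounded, the pairs coincide. Thus $(s,y)$ are coordinates on $H$. With $J=1-yw\varkappa$ we have
\begin{equation}\label{coord}
dx=Jw\,ds\,dy,\qquad \nabla s=J^{-1}\gamma_p',\qquad \partial_su=\gamma_p'\cdot\nabla u+O(\e|\nabla u|).
\end{equation}
Moreover $J=1+O(\e)$, $\partial_sJ=O(\e)$ and $\int_{-1/2}^{1/2}J\,dy=1$. The constants depend on $a$ but not on $\ell$.

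\begin{Lemma}\label{hardy}
If $\e$ is small in terms of $a$, then for $2\le\alpha\le a$ and $u\in H^1(Q\cup H)$,
\begin{equation}\label{H}
(\alpha^2-1)\int_H|u|^2\le\int_H|\nabla u|^2+\alpha\int_\Gamma|u|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
By monotone convergence we may assume $\ell<\infty$. For fixed $y$, expand $\int_0^\ell|\partial_su-au|^2w\,ds\ge0$ and integrate by parts, using $w'=-2aw$. The term at $s=\ell$ has a favourable sign, and we get
$$
a^2\int_0^\ell|u|^2w\,ds\le\int_0^\ell|\partial_su|^2w\,ds+a\e|u(0,y)|^2 .
$$
Integration in $y$ and \eqref{coord} give \eqref{H} for $\alpha=a$. For $\alpha<a$, multiply this inequality by $(\alpha^2-1)/(a^2-1)$ and note that $a/(a^2-1)$ is decreasing.
\end{proof}

From now on the width $\e$ of a horn is always so small that the statements above hold, that $J^{-2}\le3/2$, and that $|V-W(s+4t)|\le1$ on $H$.

\begin{Def}
A \emph{comb} is the union of $Q$ and finitely many horns of finite length whose intervals $I_H$ are disjoint. A parameter $p\in(\delta,2\delta)$ is \emph{free} if it lies in none of these intervals.
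\end{Def}

A comb is a simply connected Lipschitz domain in $\{|x|<2\}$. Its free parameters form a non-empty open set.

\subsection{The conjugated problem}
Let $D$ be obtained from a comb $\Omega_0$ by attaching finitely many new horns, of finite or infinite length, with all the intervals $I_H$ disjoint. We extend the coordinate $s$ of the new horns by $s=0$ on $\Omega_0$, and set
\begin{equation}\label{phi}
\varphi(t,x)=\frac{\sqrt K}{2}\big(s-\sin(s+4t)\big),\qquad \varphi_0=\varphi(0,\cdot)\ge0 .
\end{equation}
The equation for $v=e^\varphi u$ is
\begin{equation}\label{conj}
\frac{d}{dt}\langle v,\zeta\rangle+\langle\nabla v-v\nabla\varphi,\nabla\zeta+\zeta\nabla\varphi\rangle+\langle(V-\partial_t\varphi)v,\zeta\rangle=0,\quad\zeta\in H^1(D).
\end{equation}
Its coefficients are bounded and $T$-periodic, so it has a period map $N_D$ on $L^2(D)$. Since $e^{-\varphi}$ and its first derivatives are bounded, $e^{-\varphi}v$ solves \eqref{CP} whenever $v$ solves \eqref{conj}. Therefore
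\begin{equation}\label{inter}
M_D\,e^{-\varphi_0}=e^{-\varphi_0}N_D .
\end{equation}
If the new horns are finite, $N_D$ is similar to $M_D$. If there are none, the two maps are equal.

Solutions of \eqref{conj} satisfy
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|v\|^2+\|\nabla v\|^2+\int_D q|v|^2=0,\qquad q=V-\partial_t\varphi-|\nabla\varphi|^2 .
\end{equation}
On a new horn put $c=1-\cos(s+4t)\in[0,2]$. Then $V\ge Kc-1$, $\partial_t\varphi=2\sqrt K(c-1)$ and $|\nabla\varphi|^2=Kc^2/(4J^2)\le3Kc/4$. For $K\ge64$ this gives
\begin{equation}\label{q}
q\ge2\sqrt K-1\qquad\text{on the new horns.}
\end{equation}
What matters below is that $2\sqrt K$ is much larger than $z_0$.

\section{Uniqueness and convergence of spectra}\label{tools}

We shall use two classical uniqueness theorems. For the first see \cite{Miz,SaS}, and for the second \cite{BT}.

\begin{Th}\label{ucp}\leavevmode
\begin{itemize}
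\item[(i)] Let $G\subset\R^n$ be open and connected, and let $I$ be an open interval. Let $u\in L^2_{loc}(I;H^2_{loc}(G))$ solve $\pm\partial_tu-\Delta u+cu=0$ with $c$ locally bounded. If $u=0$ on $I\times G'$ for a non-empty open set $G'\subset G$, then $u=0$ on $I\times G$.
\item[(ii)] The map $M_\Omega$ is injective for every bounded open set $\Omega$.
\end{itemize}
\end{Th}

Let $N$ be a bounded operator on an $L^2$ space. We call $\Lambda\in\R$ \emph{regular} for $N$ if the circle $|\lambda|=e^{-\Lambda T}$ does not meet the spectrum. In that case we put
$$
\Pi_\Lambda(N)=\frac1{2\pi i}\oint_{|\lambda|=e^{-\Lambda T}}(\lambda-N)^{-1}d\lambda .
$$
The range of this projection consists of all $f$ such that
\begin{equation}\label{rate}
\limsup_{m\to\infty}\|N^mf\|^{1/m}<e^{-\Lambda T}.
\end{equation}
The next notion is a form of the regular convergence used in numerical analysis, see \cite{Va}.

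\begin{Def}
Let $\beta\in\R$. We say that $N_k\to N$ \emph{below} $\beta$ if, along every subsequence and for every weakly convergent sequence $f_k\rightharpoonup f$,
$$
\limsup\|N_kf_k-Nf\|\le e^{-\beta T}\limsup\|f_k-f\|,
$$
and the same is true for $N_k^t$ and $N^t$.
\end{Def}

\begin{Lemma}\label{abstract}
Suppose that $N_k\to N$ below $\beta$.
\begin{itemize}
\item[(a)] Let $\lambda_k\to\lambda$ with $|\lambda|>e^{-\beta T}$, let $\|f_k\|=1$, and let $(N_k-\lambda_k)f_k\to0$. Then a subsequence of $(f_k)$ converges in norm to an element of $\ker(N-\lambda)$. The same holds for the transposes.
\item[(b)] If $\Lambda<\beta$ is regular for $N$, it is regular for $N_k$ when $k$ is large, and $\Pi_\Lambda(N_k)\to\Pi_\Lambda(N)$ strongly.
\item[(c)] If $N_k=N$ for all $k$, then $1-\Pi_\Lambda(N)$ has finite rank for every regular $\Lambda<\beta$.
\end{itemize}
\end{Lemma}

\begin{proof}
Constant sequences $f_k$ show that $N_k$ and $N_k^t$ converge strongly. In (a) we may assume $f_k\rightharpoonup f$. Then $N_kf_k\rightharpoonup Nf$, so $Nf=\lambda f$, and
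$$
|\lambda|\limsup\|f_k-f\|=\limsup\|N_kf_k-Nf\|\le e^{-\beta T}\limsup\|f_k-f\| .
$$
Hence $f_k\to f$.

In (b), part (a) shows that $N_k-\lambda$ and its transpose are bounded below, uniformly for large $k$ and for $\lambda$ on the circle. The resolvents are thus uniformly bounded there, and they converge strongly.

In (c), part (a) shows that $N-\lambda$ and its transpose have closed range and finite-dimensional kernel when $|\lambda|>e^{-\beta T}$. The claim follows from the analytic Fredholm theorem.
\end{proof}

We regard $L^2(D)$ as a subspace of $L^2(\R^2)$, and extend period maps by zero on its orthogonal complement. Fix a comb $\Omega_0$. Three kinds of sequences of domains will occur.
\begin{itemize}
\item[(A)] $D_k$ is $\Omega_0$ with finitely many new horns $H(p_i,a_i,\e_k,\infty)$, where $\e_k\to0$, and $D=\Omega_0$.
\item[(B)] $D_k$ is $\Omega_0$ with finitely many new horns $H(p_i,a_i,\e,\ell_k)$, where $\ell_k\uparrow\infty$, and $D$ is the same domain with infinite horns. The value $\ell_k=\infty$ is allowed.
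\item[(C)] $D_k$ is an increasing sequence of combs obtained by attaching more and more horns to $\Omega_0$, and $D=\bigcup D_k$. In this case we take $\varphi=0$ in \eqref{conj}, so that $N=M$ and $q=V$.
\end{itemize}

\begin{Lemma}\label{conv}
In each of the three cases, suppose that $a\ge\alpha\ge2$ and $q\ge q_0$ on all the horns outside $\Omega_0$. Then $N_{D_k}\to N_D$ below $\beta=\alpha^2-1+q_0$. If the initial data converge in norm, the solutions of \eqref{conj} converge in $L^2(0,T;H^1(\Omega_0))$. The same holds for the transposed problem.
\end{Lemma}

\begin{proof}
Let $f_k\rightharpoonup f$. Let $v_k$ and $v$ solve \eqref{conj} on $D_k$ and $D$, with the restrictions of $f_k$ and $f$ as data. We extend these functions and their gradients by zero. By \eqref{energy}, $v_k$ is bounded in $L^\infty(0,T;L^2)$ and $\nabla v_k$ is bounded in $L^2(0,T;L^2)$.

We pass to weak limits in the time-integrated form of \eqref{conj}. In cases (B) and (C) the test functions are the restrictions of elements of $H^1(D)$. In case (A) they are the smooth functions on $\R^2$, which are dense in $H^1(\Omega_0)$, and the new horns do not contribute because their area tends to $0$. By uniqueness for the limit problem, $v_k(t)\rightharpoonup v(t)$ for every $t$, and $\nabla v_k\rightharpoonup\nabla v$.

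Put $r_k=v_k-v$, and let $G_k$ be the difference of the extended gradients. For $b\in\R$, multiply \eqref{energy} by $2e^{2bt}$, integrate, and subtract the identity for $v$ from the one for $v_k$. The mixed terms tend to $0$ by weak convergence, so
\begin{equation}\label{split}
e^{2bT}\|r_k(T)\|^2+2\int_0^Te^{2bt}\Big(\|G_k\|^2+\int(q-b)|r_k|^2\Big)dt=\|r_k(0)\|^2+o(1).
\end{equation}
Also $\limsup\|r_k(0)\|\le\limsup\|f_k-f\|$. Choosing $b$ so that $q-b\ge1$ everywhere proves the statement about data which converge in norm.

Now take $b=\beta$. The embedding $H^1(\Omega_0)\subset L^2(\Omega_0)$ and the trace on $\partial Q$ are compact. Hence for every $\eta>0$,
$$
\|r\|_{L^2(\Omega_0)}+\|r\|_{L^2(\partial Q)}\le\eta\|r\|_{H^1(\Omega_0)}+C_\eta\|r\|_{H^{-1}(\Omega_0)} .
$$
Since $r_k(t)\to0$ in $H^{-1}(\Omega_0)$, boundedly in $t$, it follows that $r_k\to0$ in $L^2((0,T)\times\Omega_0)$ and in $L^2((0,T)\times\partial Q)$. On $D\setminus D_k$ we have $r_k=-v$, whose norm over this set tends to $0$.

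On the horns of $D_k$ outside $\Omega_0$ we apply \eqref{H} to $r_k$. The terms on the mouths tend to $0$ after integration in time. In case (A), where $r_k=v_k$ on these horns, this also uses the fact that the length of the mouths tends to $0$. As $\alpha^2-1+q-\beta\ge0$ on the horns, the time integral in \eqref{split} is at least $-o(1)$. This is the required inequality.

After reversal of time, the transposed problem is \eqref{conj} with $V(T-t)$ and $-\varphi(T-t)$ in place of $V(t)$ and $\varphi(t)$. Its function $q$ is $q(T-t)$, and the same proof applies.
\end{proof}

\section{The problem on a horn: the one-dimensional model}\label{one}

Fix $p$. Let $V_p(t,s)=V(t,\gamma_p(s))$ for $s\ge0$ and $V_p(t,s)=W(s+4t)$ for $s<0$. We study
$$
L_z=\partial_t-\partial_s^2+V_p-z,\qquad z\in S=\{z\in\C:\ |\Re z-z_0|<3\},
$$
on $T$-periodic functions. Let $X$ be the space of all $\psi$ with $\psi,\partial_t\psi,\partial_s^2\psi\in L^2(\T\times\R)$. Let $X_+$ be the analogous space on $\T\times(0,\infty)$, with the condition $\psi(t,0)=0$. We fix a smooth function $\chi(s)$ equal to $0$ for $s\le1$ and to $1$ for $s\ge2$.

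\subsection{Invertibility on the line}

\begin{Lemma}\label{line}
For $z\in S$ the operator $L_z:X\to L^2(\T\times\R)$ is invertible.
\end{Lemma}

\begin{proof}
For fixed $j\ge0$, both edges of the $j$-th spectral band of the Mathieu operator $-\partial_\xi^2+W$ equal $(2j+1)\sqrt{K/2}+O(1)$ as $K\to\infty$, see \cite[\S28.8(i)]{DLMF}. So the spectrum of the self-adjoint operator $A=-\partial_s^2+W(s+4t)$ on $L^2(\T\times\R)$ is contained in
$$
[0,z_0/2+C]\cup[3z_0/2-C,\infty).
$$
The skew-adjoint operator $B=\partial_t-4\partial_s$ generates translations which preserve $s+4t$, so it commutes with $A$. By the spectral theorem $A+B-z$ has an inverse $R_z$ which maps $L^2$ onto $X$. Since $W\ge0$,
$$
\|R_z\|\le CK^{-1/2},\qquad\|\partial_sR_z\|\le\|A^{1/2}R_z\|\le CK^{-1/4},
$$
with an absolute constant $C$. Now $L_z-(A+B-z)=4\partial_s+V_p-W(s+4t)$. By \eqref{close}, a Neumann series inverts $L_z$ when $K$ is large.
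\end{proof}

\subsection{Solutions on the half-line}
Let $\varphi(t,s)$ be given by \eqref{phi} for all $s\in\R$. The computation leading to \eqref{q} gives, for large $K$,
\begin{equation}\label{coercive}
V_p-\partial_t\varphi-(\partial_s\varphi)^2-\Re z\ge2\sqrt K-z_0-4\ge1,\qquad z\in S .
\end{equation}
Hence the period map of $e^\varphi L_ze^{-\varphi}$ on the half-line, with the Dirichlet condition, is a strict contraction. So whenever $e^\varphi F\in L^2$, the equation $L_z\tilde v=F$ has exactly one periodic solution with $e^\varphi\tilde v\in L^2(\T;H^1_0(0,\infty))$. This solution depends holomorphically on $z$, and it lies in $X_+$ by the $L^2$ regularity of the heat equation.

Let $f\in\mathcal F=C_c^\infty(\T\times(-\infty,0))$ and $v=L_z^{-1}f$. The function $F=L_z(\chi v)$ is supported in $1\le s\le2$. With $\tilde v$ as above, we define
$$
\psi_{z,f}=\chi v-\tilde v,\qquad g_{z,f}(t)=\partial_s\psi_{z,f}(t,0).
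$$
Then $\psi_{z,f}\in X_+$, $L_z\psi_{z,f}=0$, and $\psi_{z,f}$ is holomorphic in $z$. By parabolic regularity up to $s=0$, the map $z\mapsto g_{z,f}$ is holomorphic with values in $C^1(\T)$. From the construction,
\begin{equation}\label{shift}
g_{z+4ij,\;e^{4ijt}f}=e^{4ijt}g_{z,f},\qquad j\in\Z .
\end{equation}

\begin{Lemma}\label{nonzero}
Let $f_0\in\mathcal F$ be non-negative, non-zero and independent of $t$. Then $g_{z_0,f_0}$ does not vanish identically on any open interval.
\end{Lemma}

\begin{proof}
Suppose that it vanishes on an interval $I$. Then $\psi=\psi_{z_0,f_0}$, extended by zero to $s<0$, is a solution on $I\times\R$. It vanishes there by Theorem \ref{ucp}. Forward uniqueness and periodicity give $\psi=0$ for all times.

Thus the real function $v=L_{z_0}^{-1}f_0$ satisfies $\chi v=\tilde v$. As $\varphi$ is bounded above for $s\le2$, we obtain $e^\varphi v\in L^2(\T;H^1(\R))$. We test the equation of $e^\varphi v$ with its negative part. By \eqref{coercive} and $f_0\ge0$, this gives $v\ge0$.

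Let $G>0$ be the first Dirichlet eigenfunction of $-\partial_\xi^2+W$ on $(-\pi,\pi)$, with eigenvalue $E$. Since $W\le K\xi^2/2$, a truncated Gaussian test function shows that $E\le z_0/2+C$. The function $Y=e^{-2\xi}G$ solves $Y''+4Y'-WY=-(E+4)Y$. We extend it by zero and put
$$
m(t)=\int v(t,s)Y(s+4t)\,ds\ge0,\qquad t\in\R .
$$
Differentiate and integrate by parts. The boundary terms are non-negative, because $v\ge0$ and $Y'(\pi)<0<Y'(-\pi)$. With \eqref{close} we find
$$
m'(t)\ge(z_0-E-5)\,m(t)+\int f_0(s)Y(s+4t)\,ds .
$$
For large $K$ we have $z_0-E-5>0$. The last integral is non-negative, and it is positive on some interval of time. So $m$ grows exponentially. But $m$ is bounded, since $v\in X\subset C(\T;L^2(\R))$. This is a contradiction.
\end{proof}

Let $b\in C(\T)$, and suppose that $\int_\T b\,g_{z,f}\,dt=0$ for all $f\in\mathcal F$ and all $z$ in a segment of positive length in $S$. By analyticity the same holds for all $z\in S$. By \eqref{shift}, all the Fourier coefficients of $b\,g_{z_0,f_0}$ then vanish, and Lemma \ref{nonzero} gives $b=0$. We have proved the following.

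\begin{Prop}\label{model}
Let $b\in C(\T)$ be non-zero, and let $\Sigma\subset S$ be a segment of positive length. Then there are $z\in\Sigma$ and $f\in\mathcal F$ such that $\int_\T b\,g_{z,f}\,dt\ne0$.
\end{Prop}

\section{The problem on a horn: the planar case}\label{two}

In this section $\Omega_0$ is a fixed comb. The numbers $\Lambda\ge z_0+4$ and $\Lambda'\in[\Lambda+1,\Lambda+2]$ are fixed and regular for $M_{\Omega_0}$. We put
$$
\mathcal A=\{\lambda\in\C:\ e^{-\Lambda'T}\le|\lambda|\le e^{-\Lambda T}\}.
$$
For any bounded open set $D$, an eigenvector of $M_D^t$ with eigenvalue $e^{-\mu T}$ is the value at $t=0$ of a periodic solution of $-\partial_t\phi-\Delta\phi+(V-\mu)\phi=0$. In other words $\phi\in L^2(\T;H^1(D))$ and
\begin{equation}\label{adj}
\int_\T\int_D\big(\phi\,\partial_t\zeta+\nabla\phi\cdot\nabla\zeta+(V-\mu)\phi\zeta\big)=0,\qquad\zeta\in H^1(\T\times D).
\end{equation}
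We call $\phi$ an \emph{adjoint mode} with exponent $\mu$.

\subsection{Choice of the horns}
The compact operator $M_{\Omega_0}^t$ has finitely many eigenvalues in $\mathcal A$. We fix an exponent $\mu$ for each of them. Let $\phi\ne0$ be an adjoint mode on $\Omega_0$ with one of these exponents. It is smooth up to the boundary near the points $1+p$ with $p$ free, and its normal derivative vanishes there. By Theorem \ref{ucp}, applied after extension by zero, $\phi(\cdot,1+p)$ cannot be zero for all $p$ in an interval of free parameters.

Take a free $p$ with $\phi(\cdot,1+p)\ne0$. When $a$ varies in the range
\begin{equation}\label{a}
\Lambda-z_0\le a^2\le\Lambda-z_0+1,
\end{equation}
the point $\mu-a^2$ describes a segment in $S$. Proposition \ref{model} gives $a$ and $f$ such that $\int_\T\phi(t,1+p)g_{\mu-a^2,f}\,dt\ne0$.

The eigenspaces have finite dimension, and $p$ may be chosen outside any finite set. Hence there are finitely many triples $(p_i,a_i,f_i)$, with the $p_i$ free and distinct and the $a_i$ as in \eqref{a}, which have the following property. For each of the chosen exponents $\mu$ and each adjoint mode $\phi$ on $\Omega_0$ with exponent $\mu$,
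\begin{equation}\label{separate}
\int_\T\phi(t,1+p_i)\,g^{(i)}_{\mu-a_i^2,f_i}(t)\,dt=0\ \text{ for all } i\quad\Longrightarrow\quad\phi=0 .
\end{equation}
The superscript $(i)$ refers to the spiral $\gamma_{p_i}$.

Let $D_{\e,\ell}$ be $\Omega_0$ with the new horns $H(p_i,a_i,\e,\ell)$. We write $D_\e=D_{\e,\infty}$ and $N_\e=N_{D_\e}$. By \eqref{q} and \eqref{a}, cases (A) and (B) of Lemma \ref{conv} hold with
\begin{equation}\label{beta}
\beta=\Lambda-z_0+2\sqrt K-2>\Lambda' .
\end{equation}

\subsection{Absence of square integrable adjoint modes}

\begin{Lemma}\label{noL2}
For small $\e$, the operator $N_\e^t$ has no eigenvector in $e^{-\varphi_0}L^2(D_\e)$ with eigenvalue in $\mathcal A$.
\end{Lemma}

\begin{proof}
Suppose that there are such eigenvectors $e^{-\varphi_0}u_k$, of norm $1$, for a sequence $\e=\e_k\to0$. By the transpose of \eqref{inter}, $u_k$ is an eigenvector of $M^t_{D_\e}$ with the same eigenvalue. Let $\phi_k$ be the corresponding adjoint mode on $D_\e$ and $\mu_k$ its exponent.

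We apply Lemmas \ref{abstract}(a) and \ref{conv} and pass to a subsequence. We may then assume that $\mu_k\to\mu$, where $\mu$ is one of the chosen exponents, and that
\begin{equation}\label{strong}
\phi_k\to\phi\quad\text{in } L^2(\T;H^1(\Omega_0)),
\end{equation}
where $\phi\ne0$ is an adjoint mode on $\Omega_0$ with exponent $\mu$. By the energy identity for the transposed problem, $\phi_k$ is bounded in $L^2(\T\times\{s\le2\})$. The number
$$
E_k=\|\phi_k\|_{L^2(\T;H^1(D_\e))}
$$
is finite for each $k$. Constants below do not depend on $k$.

\smallskip
\emph{Step 1: reduction to the model.} Fix one of the new horns and omit the index $i$. Put $z_k=\mu_k-a^2\in S$ and
$$
h_k(t,s)=w(s)^{1/2}\int_{-1/2}^{1/2}\phi_k\,J\,dy .
$$
For $\psi\in X_+$, use in \eqref{adj} the function $\zeta$ equal to $w^{-1/2}\psi$ on this horn and to $0$ elsewhere. By \eqref{coord}, the first term is exactly $\iint h_k\partial_t\psi\,ds\,dt$. The second is
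$$
\iint(\partial_s\psi+a\psi)\Big(w^{1/2}\int\gamma_p'\cdot\nabla\phi_k\,dy\Big)ds\,dt .
$$
Again by \eqref{coord}, the last bracket differs from $\partial_sh_k+ah_k$ by $O(\e E_k)$ in $L^2$. In the third term $V=V_p+O(\e)$. We integrate by parts in $s$ and use $\psi(t,0)=0$. This gives
\begin{equation}\label{reduced}
\Big|\iint h_k\,L_{z_k}\psi\,ds\,dt-\int_\T h_k(t,0)\,\partial_s\psi(t,0)\,dt\Big|\le C\e E_k\|\psi\|_{X_+}.
\end{equation}

\smallskip
\emph{Step 2: $E_k$ is bounded.} For $F\in L^2(\T\times\R)$ take $\psi=\chi L_{z_k}^{-1}F$. The inverses are uniformly bounded by Lemma \ref{line}, since $z_k$ converges in $S$. The difference $L_{z_k}\psi-\chi F$ is supported in $1\le s\le2$ and has norm at most $C\|F\|$. So \eqref{reduced} gives $\|\chi h_k\|\le C(1+\e E_k)$, and the same bound follows for $\|h_k\|$.

Poincar\'e's inequality on each cross-section now yields
$$
\|\phi_k\|_{L^2(\T\times H)}\le\|h_k\|+C\e E_k\le C(1+\e E_k).
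$$
This holds for every new horn $H$. The energy identity over one period reads
$$
\int_\T\int_{D_\e}|\nabla\phi_k|^2=\int_\T\int_{D_\e}(\Re\mu_k-V)|\phi_k|^2 .
$$
Hence $E_k\le C(1+\e E_k)$. As $E_k$ is finite, it is bounded.

\smallskip
\emph{Step 3: the value at the mouth.} Fix a new horn again, with its function $f$. Let $g_k=g_{z_k,f}$, which converges in $C^1(\T)$ to $g=g_{\mu-a^2,f}$. Put
$$
\Phi_k=\int_\T g_k\phi_k\,dt,\qquad\Phi=\int_\T g\phi\,dt .
$$
Then $\Phi_k$ is bounded in $H^1(D_\e)$, and $\Phi_k\to\Phi$ in $H^1(Q)$ by \eqref{strong}. Taking $\psi=\psi_{z_k,f}$ in \eqref{reduced} and dividing by $w(0)^{1/2}=\e^{1/2}$, we get
\begin{equation}\label{mouth}
\Big|\int_{-1/2}^{1/2}(\Phi_kJ)\big|_{s=0}\,dy\Big|\le C\e^{1/2}.
\end{equation}

Let $x_0=1+p$, and let $m_k(r)$ be the mean of $\Phi_k$ on the semicircle $Q\cap\{|x-x_0|=r\}$. By the trace and Poincar\'e inequalities and scaling, $m_k(\e)$ differs from the mean in \eqref{mouth} by at most $C\|\nabla\Phi_k\|_{L^2(Q\cap B(x_0,\e))}$. This tends to $0$, because $\nabla\Phi_k$ converges in $L^2(Q)$. Thus $m_k(\e)\to0$.

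Fix $r>0$ so small that the half-disc of radius $r$ reaches neither another mouth nor another side of $Q$. Define
$$
\eta=\log^+\frac{r}{\max(|x-x_0|,\e)}\ \text{ on } Q,\qquad\eta=(1-s)_+\log\frac r\e\ \text{ on the horn},
$$
and $\eta=0$ elsewhere. With $\zeta=g_k\eta$, identity \eqref{adj} gives $|\int\nabla\Phi_k\cdot\nabla\eta|\le C\|\eta\|$. The part of this integral over $Q$ equals $\pi(m_k(\e)-m_k(r))$. Moreover $\|\eta\|_{L^2(Q)}\le Cr$, and the $H^1$ norm of $\eta$ on the horn is $O(\e^{1/2}|\log\e|)$. Therefore
$$
|m_k(\e)-m_k(r)|\le C\big(r+\e^{1/2}|\log\e|\big),
$$
with $C$ independent of $r$. We let $k\to\infty$ and then $r\to0$. Since $\Phi$ is continuous at $x_0$, we obtain $\Phi(x_0)=0$.

This holds for every new horn. By \eqref{separate} it follows that $\phi=0$, a contradiction.
\end{proof}

\subsection{Increasing the rate of decay}
Let $u\in\Ran\Pi_\Lambda(M_{\Omega_0})\subset L^2(\Omega_0)$ and $\eta>0$. By \eqref{beta}, Lemma \ref{abstract}(b) and case (A) of Lemma \ref{conv}, the numbers $\Lambda$ and $\Lambda'$ are regular for $N_\e$ when $\e$ is small, and $\Pi_\Lambda(N_\e)u\to u$ as $\e\to0$. Recall that $\varphi_0\ge0$ and that $\varphi_0=0$ on $\Omega_0$. So we can fix $\e$ such that Lemma \ref{noL2} applies and
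\begin{equation}\label{first}
\|e^{-\varphi_0}\Pi u-u\|<\eta/3 .
\end{equation}
Here and below $\Pi=\Pi_\Lambda(N_\e)$ and $\Pi'=\Pi_{\Lambda'}(N_\e)$, both acting on $L^2(D_\e)$.

We claim that
\begin{equation}\label{dense}
e^{-\varphi_0}\Ran\Pi\ \subset\ \overline{e^{-\varphi_0}\Ran\Pi'},
\end{equation}
with closure in $L^2(D_\e)$. Consider the space
$$
Z=\ker(\Pi')^t\cap e^{-\varphi_0}L^2(D_\e).
$$
It has finite dimension, by Lemma \ref{abstract}(c) and case (B) with $\ell_k=\infty$. It is invariant under $N_\e^t$, by the transpose of \eqref{inter}. The eigenvalues of $N^t_\e$ on $Z$ have modulus larger than $e^{-\Lambda'T}$, and by Lemma \ref{noL2} none of them lies in $\mathcal A$. So they have modulus larger than $e^{-\Lambda T}$, which means that $Z\subset\ker\Pi^t$. If $g\in L^2(D_\e)$ annihilates $e^{-\varphi_0}\Ran\Pi'$, then $e^{-\varphi_0}g\in Z$, and hence $g$ annihilates $e^{-\varphi_0}\Ran\Pi$. This proves \eqref{dense}.

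By \eqref{first} and \eqref{dense} there is $v\in\Ran\Pi'$ with $\|e^{-\varphi_0}v-u\|<2\eta/3$. Finally we cut the horns at a finite length $\ell$. By case (B), $\Lambda'$ is regular for $N_{D_{\e,\ell}}$ when $\ell$ is large, and
$$
v_\ell=\Pi_{\Lambda'}(N_{D_{\e,\ell}})\big(v|_{D_{\e,\ell}}\big)\longrightarrow v\qquad\text{as }\ell\to\infty .
$$
For finite $\ell$ the relation \eqref{inter} is a similarity, so $e^{-\varphi_0}v_\ell\in\Ran\Pi_{\Lambda'}(M_{D_{\e,\ell}})$. Taking $\ell$ large, we reach the result of this section.

\begin{Prop}\label{step}
Let $\Omega_0$ be a comb, and let $\Lambda\ge z_0+4$ and $\Lambda'\in[\Lambda+1,\Lambda+2]$ be regular for $M_{\Omega_0}$. Let $u\in L^2(\Omega_0)$ belong to $\Ran\Pi_\Lambda(M_{\Omega_0})$, and let $\eta>0$. Then there are a comb $\Omega_1$ and $u'\in L^2(\Omega_1)$ such that
\begin{itemize}
\item[(i)] $\Omega_1$ is obtained from $\Omega_0$ by attaching horns with $a^2\ge\Lambda-z_0$;
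\item[(ii)] $\Lambda'$ is regular for $M_{\Omega_1}$ and $u'\in\Ran\Pi_{\Lambda'}(M_{\Omega_1})$;
\item[(iii)] $\|u'-u\|_{L^2(\R^2)}<\eta$.
\end{itemize}
\end{Prop}

\section{Proof of Theorem \ref{mainth}}\label{proof}

The period map of a comb is compact, so all real numbers outside a discrete set are regular for it. We start with $\Omega_0=Q$, a regular $\Lambda_0\ge z_0+4$, and a unit vector $u_0$ in $\Ran\Pi_{\Lambda_0}(M_Q)$. Such a vector exists because this space has finite codimension in $L^2(Q)$. Repeated use of Proposition \ref{step} gives increasing combs $\Omega_j$, regular numbers $\Lambda_j\ge\Lambda_0+j$, and functions $u_j\in L^2(\Omega_j)$ with
$$
u_j\in\Ran\Pi_{\Lambda_j}(M_{\Omega_j}),\qquad\|u_{j+1}-u_j\|<2^{-j-2}.
$$
Let $\Omega=\bigcup_j\Omega_j$. It is bounded, and it is a simply connected domain because it is an increasing union of such domains. The $u_j$ converge to some $u\in L^2(\Omega)$ with $\|u\|\ge1/2$.

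All the horns outside $\Omega_j$ have $a\ge\alpha_j=(\Lambda_j-z_0)^{1/2}$, and $\alpha_j\to\infty$. We sum \eqref{H} over these horns and use the trace theorem in $Q$. This gives
$$
\int_{\Omega\setminus\Omega_j}|\zeta|^2\le\frac{C}{\alpha_j}\|\zeta\|^2_{H^1(\Omega)},\qquad\zeta\in H^1(\Omega).
$$
Since each $\Omega_j$ is Lipschitz, the embedding $H^1(\Omega)\subset L^2(\Omega)$ is a norm limit of compact operators. Hence it is compact.

We have $V\ge-1$ on all the horns. Case (C) of Lemma \ref{conv}, with $\Omega_j$ as the fixed comb, shows that $M_{\Omega_k}\to M_\Omega$ below $\alpha_j^2-2$. As $j$ is arbitrary, the convergence holds below every real number. Let $\Lambda$ be regular for $M_\Omega$. By Lemma \ref{abstract}(b), $\Pi_\Lambda(M_{\Omega_k})\to\Pi_\Lambda(M_\Omega)$ strongly. For large $k$ we have $\Lambda_k\ge\Lambda$, so $\Pi_\Lambda(M_{\Omega_k})u_k=u_k$. In the limit,
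$$
\Pi_\Lambda(M_\Omega)u=u .
$$
Regular values of $\Lambda$ are unbounded above, so \eqref{rate} gives $\|M_\Omega^mu\|^{1/m}\to0$. By the energy estimate on each period, the solution with initial value $u$ decays superexponentially.

Let $\mathcal N$ be the space of initial values of all superexponentially decaying solutions on $\Omega$. It is non-zero and invariant under $M_\Omega$. If it had finite dimension, it would contain an eigenvector of $M_\Omega$, necessarily with eigenvalue $0$. Theorem \ref{ucp}(ii) excludes this, and (i) is proved.

If $g$ is a root vector of $M^t_\Omega$ for a non-zero eigenvalue, then $\Pi_\Lambda(M_\Omega)^tg=0$ for large regular $\Lambda$. Since $\mathcal N\subset\Ran\Pi_\Lambda(M_\Omega)$, the vector $g$ annihilates $\mathcal N$. The closed span of these root vectors therefore has infinite codimension.

Finally, $M_\Omega^t$ is the period map on $\Omega$ for the potential $V(-t,x)$, and this potential is obtained from $V(t,x)$ by the reflection $x_2\mapsto-x_2$. The reflection thus gives a unitary equivalence between $M_\Omega^t$ and $M_{\Omega^*}$. This proves (ii) and completes the proof of Theorem \ref{mainth}. \qed

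\end{document}
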